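\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\into}{\int_\Omega}
\newcommand{\G}{\mathbb{G}}
\newcommand{\eps}{\varepsilon}

\title{Singular elliptic problems with measure data:\\ a short proof of existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the existence and uniqueness theorem of Oliva and Petitta for the Dirichlet problem whose prototype is
$$-\Delta u=h(u)\mu\quad\text{in }\Omega,$$
where $\mu$ is a nonnegative bounded measure and $h$ is continuous and possibly infinite at the origin. Both parts of the theorem are derived from the domination principle for Green potentials, whose proof is included. No growth condition on $h$ at zero is needed.
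\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb R^N$ be a smooth bounded domain. The basic example of the problems studied here is
\begin{equation}\label{model}
\begin{cases}
-\operatorname{div}(A(x)\nabla u)=f\,u^{-\gamma}&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
with $\gamma>0$, $f\ge0$ and $A$ uniformly elliptic.

For regular data the theory goes back to \cite{stu,crt}. Lazer and McKenna \cite{lm} showed that even then the solution may have infinite energy, so the usual variational proof of uniqueness is not available. Integrable data were treated in \cite{bo} and diffuse measures in \cite{po}. Existence for arbitrary bounded measures and nonmonotone nonlinearities is due to De Cave and Oliva \cite{do}; see \cite{mp} for bounded nonlinearities and \cite{ddo} for quasilinear operators.

\medskip
We consider the general problem $Lu=h(u)\mu$, with $L$ linear and in divergence form. Oliva and Petitta \cite[Theorems 2.3 and 2.4]{op} proved that it has a distributional solution vanishing on $\partial\Omega$ in an averaged sense, and that this solution is unique if $h$ is nonincreasing. Their existence proof starts from the theorem of \cite{do}, which regularizes $\mu$ and passes to the limit by means of energy estimates on truncations and local lower bounds. Their uniqueness proof combines a weighted estimate on $h(u)\mu$, the theory of very weak solutions, and a Kato inequality for diffuse measures. See also the account in \cite[Section 8]{survey}, and \cite{kpr}, where this uniqueness scheme is adapted to nondivergence operators.

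\medskip
The proof below uses one inequality for both statements. Let $\G[\nu]$ be the Green potential of a measure $\nu$. For a diffuse measure $\sigma$, the domination principle says that a strict bound $\G[\sigma]<k+\G[\tau]$ holding $\sigma$-almost everywhere propagates, as a weak inequality, to all of $\Omega$.

With $k=0$ this gives uniqueness. With $\tau=0$ it shows that the part of the source where $h(u)$ is large, which lives on $\{u<k\}$, contributes at most $k$ to the solution. Up to this uniformly small error the source has a bounded density with respect to $\mu$, and for bounded densities weak-$*$ convergence implies pointwise convergence of the potentials. This gives existence, and the same estimate gives the boundary condition. The datum is never regularized, and no gradient estimate or lower bound for the approximate solutions is needed.

\medskip
The tools are classical. The domination principle belongs to the potential theory of Maria, Frostman and Cartan (see \cite{lan}), and we adapt its usual energy proof. The cutoff near the boundary in Lemma \ref{rep} is the one used in \cite{op}. The closest earlier uses of potentials for singular equations are the following. M\^aagli and Zribi \cite{mz} used Green potentials and a fixed point argument for data in a Kato class. Klimsiak \cite{kl} treated symmetric Dirichlet operators and power-type nonlinearities by probabilistic potential theory. Hara \cite[Theorem 6.1]{hara} obtained existence for diffuse data and nonincreasing $h\in C^1$ of arbitrary growth. Upper bounds for the solution in terms of the potential of the datum, in the spirit of \eqref{bound} below, appear in \cite{mz,hara}. Our contribution is the short route to the full theorem, and in particular the use of the two-sided estimate \eqref{key} as the source of compactness.

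\medskip
Section \ref{setting} contains the assumptions, the statements and two linear lemmas. The theorems are proved in Section \ref{proofs}, and Section \ref{remarks} collects a few comments.

\subsection{Notations}

We write $\delta(x)=\operatorname{dist}(x,\partial\Omega)$, $\Omega_\eps=\{x\in\Omega:\delta(x)<\eps\}$, and $T_M(s)=\min(s,M)$ for $s\in[0,\infty]$. All measures are nonnegative Borel measures on $\Omega$, and \emph{Radon} means finite on compact sets. Capacity is the $H^1$-capacity, and \emph{q.e.}\ means outside a set of capacity zero. A measure is \emph{diffuse} if it vanishes on Borel sets of capacity zero. Integrals with no measure indicated, and the unqualified abbreviation a.e., refer to Lebesgue measure. We set $0\cdot\infty=0$.

\section{Setting and linear tools}\label{setting}

\subsection{Assumptions and main results}

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be bounded, open, connected and smooth. Let
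$$Lu=-\operatorname{div}(A(x)\nabla u),\qquad L^*u=-\operatorname{div}(A^{T}(x)\nabla u),$$
where the matrix $A$ is Lipschitz continuous, not necessarily symmetric, and satisfies $A(x)\zeta\cdot\zeta\ge\alpha|\zeta|^2$ for all $\zeta\in\mathbb R^N$, with $\alpha>0$. We study
\begin{equation}\label{pb}
\begin{cases}
Lu=h(u)\mu&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
The function $h:(0,\infty)\to[0,\infty)$ is continuous, and we assume that the limits
\begin{equation}\label{hyp}
h(0):=\lim_{s\to0^+}h(s)\in(0,\infty],\qquad h(\infty):=\lim_{s\to\infty}h(s)<\infty
\end{equation}
exist. Thus $h$ is a continuous map of $[0,\infty]$ into itself, and
$$H(k):=\sup_{k\le s\le\infty}h(s)<\infty\qquad\text{for every }k>0.$$
The datum $\mu$ is a bounded measure. We write $\mu=\mu_d+\mu_c$, with $\mu_d$ diffuse and $\mu_c$ concentrated on a set of capacity zero. As in \cite{op}, we suppose that $\mu_d\ne0$, and we use the following notion of solution.

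\begin{defin}\label{def}
A \emph{distributional solution} of \eqref{pb} is a positive function $u\in L^1(\Omega)\cap W^{1,1}_{loc}(\Omega)$ such that $h(u)\in L^1_{loc}(\Omega,\mu_d)$,
\begin{equation}\label{bd}
\lim_{\eps\to0}\frac1\eps\int_{\Omega_\eps}u=0,
\end{equation}
and
\begin{equation}\label{weak}
\into A\nabla u\cdot\nabla\varphi=\into h(u)\varphi\,d\mu_d+h(\infty)\into\varphi\,d\mu_c\qquad\forall\varphi\in C^1_c(\Omega).
\end{equation}
\end{defin}

As usual, $h(u)$ is evaluated on the quasi-continuous representative of $u$. This is no restriction: by Lemma \ref{rep}(ii) and (F3) below, such a representative exists whenever $u$ satisfies \eqref{bd} and $Lu$ is a nonnegative measure.

\begin{theorem}\label{ex}
Under the above assumptions, problem \eqref{pb} has a distributional solution.
\end{theorem}

\begin{theorem}\label{un}
If in addition $h$ is nonincreasing, the distributional solution is unique.
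\end{theorem}

These are Theorems 2.3 and 2.4 of \cite{op}, without the hypothesis made there that $h(s)\le Ks^{-\gamma}$ near zero.

\subsection{Classical facts}

Recall that a lower semicontinuous function $s:\Omega\to(-\infty,\infty]$, $s\not\equiv\infty$, is \emph{superharmonic} for $L$ if the following holds: whenever $D\Subset\Omega$ is open and $v\in C(\overline D)$ is a weak solution of $Lv=0$ in $D$ with $v\le s$ on $\partial D$, then $v\le s$ in $D$. Apart from Schauder's fixed point theorem, we use four standard linear facts.

\begin{itemize}
\item[(F1)] \emph{Regularity} \cite[Theorem 9.15]{gt}. For $f\in L^\infty(\Omega)$, the solution $\xi_f\in H^1_0(\Omega)$ of $L^*\xi_f=f$ belongs to $W^{2,p}(\Omega)$ for every $p<\infty$, hence to $C^1(\overline\Omega)$.

\item[(F2)] \emph{Green function} (\cite{st,hh,gw}; see \cite{dk} for $N=2$). There is a lower semicontinuous function $G:\Omega\times\Omega\to(0,\infty]$ such that, for every $y\in\Omega$, $G(\cdot,y)$ is superharmonic and $\xi_f(y)=\into G(x,y)f(x)\,dx$ for all $f\in L^\infty(\Omega)$. The \emph{potential} of a measure $\nu$ is
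$$\G[\nu](x)=\into G(x,y)\,d\nu(y),\qquad x\in\Omega.$$
It is superharmonic unless it is identically infinite, and it belongs to $W^{1,1}_0(\Omega)$ if $\nu$ is bounded.

\item[(F3)] \emph{Fine properties} \cite[Chapters 4, 7 and 10]{hkm}. A superharmonic function belongs to $W^{1,1}_{loc}(\Omega)$, is quasi-continuous, and is finite q.e. An inequality between two superharmonic functions that holds a.e.\ holds everywhere. Two quasi-continuous functions that agree a.e.\ agree q.e.

\item[(F4)] \emph{Diffuse measures} \cite[Theorems 2.2.2 and 2.2.4]{fot}. If a Radon measure $\nu$ belongs to $H^{-1}(\Omega)$, then $\langle\nu,\varphi\rangle=\into\varphi\,d\nu$ for every quasi-continuous $\varphi\in H^1_0(\Omega)$, and every smaller measure also belongs to $H^{-1}(\Omega)$. If $\nu$ is any diffuse Radon measure, there are increasing compact sets $F_n\subset\Omega$ such that $\chi_{F_n}\nu\in H^{-1}(\Omega)$ and $\nu(\Omega\setminus\bigcup_nF_n)=0$.
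\end{itemize}

Since $G(x,\cdot)$ is bounded away from zero on compact sets, a measure whose potential is finite at some point is Radon. For a Radon measure $\nu$, Tonelli's theorem gives
\begin{equation}\label{dual}
\into f\,\G[\nu]=\into\xi_f\,d\nu\qquad\text{for }0\le f\in L^\infty(\Omega).
\end{equation}
If moreover $\nu\in H^{-1}(\Omega)$, then $\G[\nu]$ is the quasi-continuous representative of the solution $w\in H^1_0(\Omega)$ of $Lw=\nu$. Indeed, $\into fw=\into A\nabla w\cdot\nabla\xi_f=\into\xi_f\,d\nu$ for the same functions $f$, so that $w=\G[\nu]$ a.e.

\subsection{The linear problem and a domination lemma}

The first lemma turns \eqref{pb} into an integral equation.

\begin{lemma}\label{rep}
Let $\nu$ be a Radon measure, and consider the equation
\begin{equation}\label{lin}
\into A\nabla u\cdot\nabla\varphi=\into\varphi\,d\nu\qquad\forall\varphi\in C^1_c(\Omega).
\end{equation}
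\begin{itemize}
\item[\rm(i)] If $u=\G[\nu]\in L^1(\Omega)$, then $u\in W^{1,1}_{loc}(\Omega)$ and \eqref{lin} holds.
\item[\rm(ii)] If $0\le u\in L^1(\Omega)\cap W^{1,1}_{loc}(\Omega)$ satisfies \eqref{lin} and \eqref{bd}, then $u=\G[\nu]$ a.e.
\end{itemize}
\end{lemma}

\begin{proof}
If $u\in W^{1,1}_{loc}(\Omega)$, $\varphi\in C^1_c(\Omega)$ and $L^*\varphi\in L^\infty(\Omega)$, then the left-hand side of \eqref{lin} equals $\into uL^*\varphi$, as one sees by mollifying $u$.

(i) By (F2) and (F3), $u\in W^{1,1}_{loc}(\Omega)$. For $\varphi\in C_c^\infty(\Omega)$ the function $f=L^*\varphi$ is bounded and $\xi_f=\varphi$. Applying \eqref{dual} to $f^+$ and $f^-$ gives \eqref{lin} for such $\varphi$. The general case follows by density.

(ii) Let $0\le f\in L^\infty(\Omega)$ and $\xi=\xi_f$, so that $0\le\xi\le C\delta$ and $|\nabla\xi|\le C$. Put $\eta_\eps=\theta(\delta/\eps)$, where $\theta$ is smooth and nondecreasing, $\theta=0$ on $[0,\frac12]$ and $\theta=1$ on $[1,\infty)$. For small $\eps$, the first and second derivatives of $\eta_\eps$ vanish outside $\Omega_\eps$ and are bounded by $C\eps^{-1}$ and $C\eps^{-2}$ respectively. Hence
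$$|L^*(\eta_\eps\xi)-\eta_\eps f|=|\xi L^*\eta_\eps-(A+A^T)\nabla\eta_\eps\cdot\nabla\xi|\le\frac C\eps\,\chi_{\Omega_\eps}.$$
Taking $\varphi=\eta_\eps\xi$ in \eqref{lin} and using \eqref{bd}, we find
$$\Big|\into\eta_\eps\xi\,d\nu-\into\eta_\eps fu\Big|\le\frac C\eps\int_{\Omega_\eps}u\longrightarrow0.$$
Since $\eta_\eps\uparrow1$, monotone convergence gives $\into\xi\,d\nu=\into fu$. By \eqref{dual}, $\into f\,\G[\nu]=\into fu$ for every such $f$, which proves the claim.
\end{proof}

The second lemma is the domination principle, in the form we need.

\begin{lemma}\label{dom}
Let $\sigma,\tau$ be diffuse measures with integrable potentials, and let $k\ge0$. If $\G[\sigma]<k+\G[\tau]$ holds $\sigma$-a.e., then $\G[\sigma]\le k+\G[\tau]$ everywhere in $\Omega$.
\end{lemma}

\begin{proof}
Let $F_n$ be the sets given by (F4) for $\sigma+\tau$, and put
$$\tau_n=\chi_{F_n}\tau,\qquad E_n=F_n\cap\{\G[\sigma]<k+\G[\tau_n]\},\qquad\sigma_n=\chi_{E_n}\sigma.$$
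Since $\G[\tau_n]\uparrow\G[\tau]$, the sets $E_n$ increase to a set of full $\sigma$-measure. Therefore $\G[\sigma_n]\uparrow\G[\sigma]$.

Both $\sigma_n$ and $\tau_n$ lie in $H^{-1}(\Omega)$. Thus $w=\G[\sigma_n]-\G[\tau_n]$ and $\varphi=(w-k)^+$ are quasi-continuous elements of $H^1_0(\Omega)$. On $E_n$ we have $\G[\sigma_n]\le\G[\sigma]<k+\G[\tau_n]$, so $\varphi=0$ $\sigma_n$-a.e. Consequently
$$\alpha\into|\nabla\varphi|^2\le\into A\nabla w\cdot\nabla\varphi=\into\varphi\,d\sigma_n-\into\varphi\,d\tau_n\le0.$$
Hence $\G[\sigma_n]\le k+\G[\tau_n]$ a.e. Letting $n\to\infty$ gives the conclusion a.e., and then everywhere by (F3).
\end{proof}

\section{Proofs of the main results}\label{proofs}

For a Borel function $g:\Omega\to[0,\infty]$ we set
$$P(g)=\G[g\mu_d+h(\infty)\mu_c].$$
The integral equation associated with \eqref{pb} is $u=P(h(u))$.

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{ex}]
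Let $X=\{x\in\Omega:\G[\mu](x)<\infty\}$. By (F2) and (F3), $\Omega\setminus X$ has capacity zero, so it is negligible both for $\mu_d$ and for Lebesgue measure. For $x\in X$ we have $G(x,\cdot)\in L^1(\Omega,\mu)$. By the definition of weak-$*$ convergence,
\begin{equation}\label{comp}
0\le g_j\le M,\quad g_j\overset{*}{\rightharpoonup}g\ \text{ in }L^\infty(\Omega,\mu_d)\quad\Longrightarrow\quad P(g_j)\to P(g)<\infty\ \text{ at every point of }X.
\end{equation}
Every bounded sequence in $L^\infty(\Omega,\mu_d)$ has a weak-$*$ convergent subsequence, because $L^1(\Omega,\mu_d)$ is separable.

\medskip
\emph{Step 1: truncated problems.} Fix $n\in\mathbb N$. The map $S(g)=T_n(h(P(g)))$ sends the closed convex set $B=\{g\in L^1(\Omega,\mu_d):0\le g\le n\}$ into itself. If $g_j\overset{*}{\rightharpoonup}g$ in $B$, then $S(g_j)\to S(g)$ in $L^1(\Omega,\mu_d)$, by \eqref{comp} and dominated convergence. Thus $S$ is continuous and $S(B)$ is relatively compact. Schauder's theorem gives a fixed point $g_n$. After changing $g_n$ on a $\mu_d$-null set, we have
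$$u_n:=P(g_n),\qquad g_n=T_n(h(u_n))\qquad\text{in }\Omega.$$

\emph{Step 2: the main estimate.} We claim that, for all $n\in\mathbb N$, $k>0$ and $M\ge H(k)$,
\begin{equation}\label{key}
P(T_M(g_n))\le u_n\le P(T_M(g_n))+k\qquad\text{in }\Omega.
\end{equation}
Indeed, $u_n=P(T_M(g_n))+\G[\sigma]$, where $\sigma=(g_n-M)^+\mu_d$ is bounded and diffuse. At a point where $g_n>M$ we have $h(u_n)>H(k)$, and therefore $\G[\sigma]\le u_n<k$. Lemma \ref{dom} with $\tau=0$ gives $\G[\sigma]\le k$ everywhere, which is \eqref{key}.

\medskip
\emph{Step 3: passage to the limit.} Choose a diagonal subsequence along which $T_M(g_n)$ converges weakly-$*$ for every integer $M$. Let $x\in X$. By \eqref{comp} and \eqref{key}, the sequence $u_n(x)$ is bounded, and its upper and lower limits differ by at most $k$, for every $k>0$. Hence $u_n$ converges on $X$ to a finite function $v$.

It follows that $g_n\to g:=h(v)$ on $X$, with values in $[0,\infty]$. Set $g=0$ outside $X$. Dominated convergence in \eqref{key} gives
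\begin{equation}\label{keylim}
P(T_M(g))\le v\le P(T_M(g))+k\qquad\text{on }X,\quad\text{for }M\ge H(k).
\end{equation}
Letting $M\to\infty$ by monotone convergence, and then $k\to0$, we obtain $v=P(g)$ on $X$. Define $u=P(g)$ on all of $\Omega$. Then $g=h(u)$ $\mu_d$-a.e., so that
$$u=\G[\nu],\qquad\nu=h(u)\mu_d+h(\infty)\mu_c.$$
Moreover, since $h(\infty)\le H(k)$, the choice $M=H(k)$ in \eqref{keylim} gives
\begin{equation}\label{bound}
u\le k+H(k)\,\G[\mu]\qquad\text{on }X,\quad\text{for every }k>0.
\end{equation}

\emph{Step 4: $u$ is a solution.} By \eqref{bound}, $u\in L^1(\Omega)$. Hence $u$ is quasi-continuous and $\nu$ is Radon; in particular $h(u)\in L^1_{loc}(\Omega,\mu_d)$. Lemma \ref{rep}(i) gives $u\in W^{1,1}_{loc}(\Omega)$ and \eqref{weak}.

If $\nu$ were zero, we would have $u\equiv0$ and so $\nu\ge h(0)\mu_d\ne0$, a contradiction. Since $G>0$, it follows that $u>0$ everywhere.

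Finally, every $w\in W^{1,1}_0(\Omega)$ satisfies $\frac1\eps\int_{\Omega_\eps}|w|\le C\int_{\Omega_\eps}|\nabla w|\to0$, by integration along the normals to $\partial\Omega$. Applying this to $w=\G[\mu]$, and using \eqref{bound} and $|\Omega_\eps|\le C\eps$, we get
$$\limsup_{\eps\to0}\frac1\eps\int_{\Omega_\eps}u\le Ck\qquad\text{for every }k>0,$$
with $C$ depending only on $\Omega$. This proves \eqref{bd}.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem \ref{un}]
Let $u$ and $v$ be distributional solutions. By Lemma \ref{rep}(ii), $u=P(h(u))$ and $v=P(h(v))$ a.e., hence q.e.\ by (F3). Changing $u$ and $v$ on a set of capacity zero does not affect the right-hand sides, so we may assume that both identities hold everywhere. Put
$$m=\min(h(u),h(v)),\qquad\sigma=(h(u)-m)\mu_d,\qquad\tau=(h(v)-m)\mu_d.$$
The measures $\sigma$ and $\tau$ are diffuse, and
$$u=P(m)+\G[\sigma],\qquad v=P(m)+\G[\tau],$$
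so their potentials are integrable. At $\sigma$-almost every point we have $h(u)>h(v)$, hence $u<v$ because $h$ is nonincreasing. At such a point $P(m)$ is finite, and therefore $\G[\sigma]<\G[\tau]$. Lemma \ref{dom} with $k=0$ gives $\G[\sigma]\le\G[\tau]$ in $\Omega$, so that $u\le v$. By symmetry, $u=v$.
\end{proof}

\section{Some further remarks}\label{remarks}

\begin{remark}
The singularity of $h$ enters the proof only through the finiteness of $H(k)$ for each $k>0$. For instance, $h(s)=e^{1/s}$ is admissible. The function $h$ may also vanish at positive values of $s$.
\end{remark}

\begin{remark}
In \cite{op} the weighted summability of the source is a preliminary step towards uniqueness. Here it is a by-product. For any solution $u$, with source $\nu=h(u)\mu_d+h(\infty)\mu_c$, Lemma \ref{rep}(ii) and \eqref{dual} give $\into\xi_1\,d\nu=\into u$. Since $\xi_1\ge c\,\delta$ by Hopf's lemma, $\into\delta\,d\nu<\infty$.
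\end{remark}

\begin{remark}
Our approximate problems contain the term $h(\infty)\mu_c$ from the start, exactly as it appears in Definition \ref{def}. The convergence of solutions under regularization of $\mu$, studied in \cite{do,ddo}, is a separate question, and so are the finite energy criteria of \cite[Section 3]{op}. Neither is used or reproved here.
\end{remark}

\end{document}
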